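\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hit}{\mathit{hit}}

\title{No Shield for Free: The Exact Price of Immunity to Electoral Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A voting system can be protected against a type of control by immunity, which
makes the attack impossible, or by resistance, which makes it NP-hard to plan.
Condorcet and approval voting have many immunities, and also many
vulnerabilities. We ask which of those vulnerabilities are unavoidable, and we
answer for both systems, over the 22 standard control types. Every neutral
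system with efficiently computable winners that has the seven immunities of
Condorcet voting is vulnerable to three specific types. Three is exact: a simple
monotone system has those immunities and resists the other twelve types. For the
nine immunities of approval voting, the exact number of control problems forced
to be easy is eight. Under the weak axiom of revealed preference it is nine,
which approval voting attains. We also prove a trichotomy for continuous systems
that respect first-place majorities. Outside three ties-promote partition types,
having even one immunity forces the three vulnerabilities, and immunity to
destructive partition of voters with ties eliminated characterizes absolute
majority rule.
\end{abstract}

\section{Introduction}

The chair of an election may be able to change its outcome by adding, deleting,
or partitioning candidates or voters. Bartholdi, Tovey, and Trick~\cite{BTT}
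asked how hard it is to make a chosen candidate win in these ways.
Hemaspaandra, Hemaspaandra, and Rothe~\cite{HHR} asked how hard it is to stop a
chosen candidate from winning. They classified plurality, Condorcet, and approval
voting, and found that none of the three is best. Plurality has many resistances
and no immunities. The other two have many immunities, but most of their
remaining control problems are easy.

Is this trade-off an accident of three examples, or a law? Later work
concentrated on collecting resistances. Copeland voting resists every
constructive type~\cite{FHHR}. Fallback voting~\cite{EFRS} and normalized range
voting~\cite{Men} each resist 20 of the 22 types. An artificial hybrid system
resists all 20 types of~\cite{HHR}; see~\cite{HHRhybrid}. Immunity, however, is the
better protection, since it holds on every input and against a chair with
unlimited computing power. The best system would keep the immunities of
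Condorcet or approval voting and replace all their vulnerabilities by
resistances.

We show that no such system exists unless $\mathrm{P}=\mathrm{NP}$, and we
determine how close one can come. Table~\ref{tab} gives the answer. Of the eleven
vulnerabilities of Condorcet voting, three follow from its immunities, and the
other eight can be removed simultaneously. Of the nine easy control problems of
approval voting, eight follow from its immunities, and the ninth can be removed
by changing only what happens in a tie.

\begin{table}[t]
\centering\small
\begin{tabular}{||l||c|c||c|c||c|c||c|c||}
\hline\hline
&\multicolumn{2}{c||}{Condorcet}&\multicolumn{2}{c||}{Norm}
&\multicolumn{2}{c||}{Approval}&\multicolumn{2}{c||}{Lenient approval}\\ \hline
Control by&CC&DC&CC&DC&CC&DC&CC&DC\\ \hline\hline
Adding candidates, unlimited&I&V&\bf I&\bf V$^*$&I&V&\bf I&\bf V$^*$\\
Adding candidates&I&V&\bf I&\bf R&I&V&\bf I&\bf V$^*$\\
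Deleting candidates&V&I&\bf R&\bf I&V&I&\bf V$^*$&\bf I\\
Partition of candidates, TE&V&I&\bf V$^*$&\bf I&V&I&\bf V$^*$&\bf I\\
Partition of candidates, TP&V&I&\bf R&\bf I&I&I&\bf I&\bf I\\
Run-off partition, TE&V&I&\bf V$^*$&\bf I&V&I&\bf V$^*$&\bf I\\
Run-off partition, TP&V&I&\bf R&\bf I&I&I&\bf I&\bf I\\
Adding voters&R&V&\bf R&\bf R&R&V&\bf R&\bf V$^*$\\
Deleting voters&R&V&\bf R&\bf R&R&V&\bf R&\bf V$^*$\\
Partition of voters, TE&R&V&\bf R&\bf R&R&V&\bf R&\bf V$^*$\\
Partition of voters, TP&R&V&\bf R&\bf R&R&V&\bf R&\bf R\\
\hline\hline
\end{tabular}
\caption{I, R, and V stand for immune, resistant, and vulnerable; CC and DC for
constructive and destructive. Bold entries are proved here. The others come from
\cite{BTT,HHR}, whose arguments cover both ways of adding candidates. A star
means that the problem is in P for \emph{every} system with the same immunities.}
\label{tab}
\end{table}

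The closest earlier results connect axioms to immunity. The unique-winner form
of the weak axiom of revealed preference (WARP) gives immunity to adding
candidates~\cite{BTT}, and to destructive deletion and partition of
candidates~\cite{HHR}. Carleton et al.~\cite{Car} and Chavrimootoo et
al.~\cite{Cha} use axioms to prove inclusions and separations between control
problems viewed as sets. We go from immunity to polynomial-time algorithms, and
prove that the implications cannot be improved. The algorithms generalize those
given for Condorcet and approval voting in~\cite{BTT,HHR}. The step from
immunities to pairwise comparisons is a version of the classical link between
contraction, expansion, and binary choice~\cite{Sen}.

Our results have limits. They concern worst-case complexity, and they do not
list every possible pattern of I, R, and V entries. The two systems we introduce
serve to prove tightness; we do not recommend them for use.

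\section{Preliminaries}

An election $(C,V)$ has a finite candidate set $C$ and a multiset $V$ of $n$
ballots, given as a list. Ballots are either all strict rankings or all approval
vectors. In a subelection they are restricted to the candidates present. A voting
system $\E$ assigns a winner set $\E(C,V)\subseteq C$, and $c$ is the
\emph{unique winner} if $\E(C,V)=\{c\}$.

\emph{Throughout, every system is computable in polynomial time, is neutral
(renaming candidates renames winners), and is voiced (a sole candidate wins).}
By neutrality, an election with no voters and at least two candidates has no
unique winner. We say $c$ \emph{beats} $d$ in $V$ if $\E(\{c,d\},V)=\{c\}$.
For rankings, $f(c)$ is the number of ballots on which $c$ is first.

\begin{definition}
A system $\E$ is
\begin{enumerate}
\item \emph{hereditary} if $\E(C,V)=\{c\}$ and $c\in C'\subseteq C$ imply
$\E(C',V)=\{c\}$ (this is Unique-WARP in~\cite{HHR});
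\item a \emph{WARP system} if nonempty candidate sets always have winners, and
$\E(C',V)=\E(C,V)\cap C'$ whenever $C'\subseteq C$ and this intersection is
nonempty;
\item \emph{majoritarian} if $f(c)>n/2$ implies that $c$ is the unique winner,
and an \emph{absolute majority system} if the converse also holds whenever
$|C|\ge2$;
\item \emph{continuous} if, whenever $\E(C,V)=\{c\}$ and $V'$ is any multiset of
ballots, $\E(C,tV+V')=\{c\}$ for some integer $t\ge1$ (a weak form of the axiom
of Young~\cite{You});
\item \emph{monotone} if a winner remains a winner when it is raised on one
ballot or gains an approval.
\end{enumerate}
\end{definition}

We use the control problems of~\cite{BTT,HHR} with the additional bounded form
of adding candidates from~\cite{FHHR}. An instance names a candidate $c$. The
constructive problem (CC) asks whether the chair can make $c$ the unique winner.
The destructive problem (DC) asks whether the chair can ensure that $c$ is not
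the unique winner. The possible actions are as follows.
\begin{description}
\item[$\mathrm{AC_u}$, AC:] Add any number, respectively at most $k$, of the
candidates in a given pool.
\item[DC:] Delete at most $k$ candidates other than $c$.
\item[AV, DV:] Add at most $k$ voters from a given pool, or delete at most $k$
voters.
\item[PC:] Split $C$ into $C_1,C_2$. The survivors of $(C_1,V)$ meet all of $C_2$
in a final.
\item[RPC:] Split $C$ into $C_1,C_2$. The survivors of $(C_1,V)$ and $(C_2,V)$
meet in a final.
\item[PV:] Split $V$ into $V_1,V_2$. The survivors of $(C,V_1)$ and $(C,V_2)$
meet in a final.
\end{description}
Parts may be empty, and every final uses all of $V$. Under TP (ties promote) all
winners of a subelection survive. Under TE (ties eliminate) only a unique winner
does. This gives eleven actions and 22 types. We write the goal first, so DC-DC
is destructive control by deleting candidates.

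A system is \emph{immune} to a type if the action can never turn an election in
which the goal fails into one in which it holds. Otherwise it is
\emph{susceptible}. A susceptible system is \emph{vulnerable} if the problem is in
P, and \emph{resistant} if it is NP-complete. All the problems are in NP.

\section{Results}

\subsubsection*{The Price of Condorcet's Immunities}

The \emph{seven Condorcet immunities} are those to CC-$\mathrm{AC_u}$, CC-AC,
DC-DC, and the four destructive partitions of candidates. A system has all seven
exactly when it is hereditary (Lemma~\ref{lem:her}).

\begin{theorem}\label{thm:three}
Every hereditary system is vulnerable to \textup{DC-$\mathrm{AC_u}$, CC-PC-TE},
and \textup{CC-RPC-TE}.
\end{theorem}

For ranked ballots, let $o(d,c)$ be the number of voters who prefer $d$ to $c$,
and put
\[
Q(c)=\sum_{d\ne c}o(d,c)^2 .
\]
Call $c$ \emph{secure} if $f(c)>n/2$ or $Q(c)<n^2/4$. A secure candidate is a
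Condorcet winner, so there is at most one. In \emph{norm voting} the secure
candidate is the unique winner, and if there is none then all candidates tie.
Condorcet voting asks that the vector $(o(d,c))_{d\ne c}$ have maximum norm below
$n/2$. The second condition for security uses the Euclidean norm instead.

\begin{theorem}\label{thm:norm}
Norm voting is hereditary, monotone, majoritarian, and continuous. It has the
seven Condorcet immunities and resists all twelve types that are covered neither
by those immunities nor by Theorem~\ref{thm:three}.
\end{theorem}

\subsubsection*{The Price of Approval's Immunities}

The \emph{nine approval immunities} are the seven above together with those to
CC-PC-TP and CC-RPC-TP. Either one of the additional two is expensive.

\begin{theorem}\label{thm:eight}
Let $\E$ be hereditary and immune to \textup{CC-PC-TP} or to \textup{CC-RPC-TP}.
Then these eight problems are in $\mathrm P$:
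\[
\textup{DC-$\mathrm{AC_u}$, CC-PC-TE, CC-RPC-TE, DC-AC, CC-DC, DC-AV, DC-DV,
DC-PV-TE.}
\]
Every WARP system has the nine approval immunities, and for it \textup{DC-PV-TP}
is in $\mathrm P$ too.
\end{theorem}

So approval voting already has every resistance that a WARP system can have,
unless $\mathrm{P}=\mathrm{NP}$. Without WARP one more is available. In
\emph{lenient approval voting}, a candidate with strictly the most approvals is
the unique winner. If the top score is shared, the winners are the candidates
whose score is exceeded by fewer than $|C|/3$ others.

\begin{theorem}\label{thm:lenient}
Lenient approval voting is monotone and has the nine approval immunities. It
resists all five types that are covered neither by those immunities nor by the
list of eight in Theorem~\ref{thm:eight}.
\end{theorem}

\subsubsection*{Which Immunities Are Possible?}

One might hope to avoid these prices by choosing different immunities. For ranked
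ballots there is very little choice.

\begin{theorem}\label{thm:tri}
A continuous majoritarian system falls into exactly one of three classes.
\begin{enumerate}
\item It is not hereditary. Then it is susceptible to every type, except possibly
\textup{DC-PC-TP, DC-RPC-TP}, and \textup{DC-PV-TP}.
\item It is hereditary but not an absolute majority system. Then it has the seven
Condorcet immunities, is susceptible to every other type except possibly
\textup{DC-PV-TP}, and has at least three vulnerabilities.
\item It is an absolute majority system. Then it has exactly nine immunities,
namely the seven Condorcet immunities and those to \textup{DC-PV-TE} and
\textup{DC-PV-TP}. It has at least eight vulnerabilities.
\end{enumerate}
In classes 2 and 3, every unique winner is a Condorcet winner.
\end{theorem}

The last sentence shows that norm voting's indecision in the absence of a
Condorcet winner is shared by every system in these two classes.

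\section{Proofs}

We treat immunity and susceptibility first, then vulnerability, and then
resistance.

\subsection{Proving Immunity and Susceptibility}

\begin{lemma}\label{lem:her}
A hereditary system has the seven Condorcet immunities. A system immune to any
one of \textup{CC-$\mathrm{AC_u}$, CC-AC, DC-DC, DC-PC-TE, DC-RPC-TE} is
hereditary.
\end{lemma}
\begin{proof}
The first statement is from~\cite{BTT,HHR}: a unique winner uniquely wins every
round in which it takes part. For the second, suppose $c$ uniquely wins $(C,V)$
but not $(C',V)$, where $c\in C'\subseteq C$. Adding $C-C'$ to $C'$ is a successful
constructive action. Deleting $C-C'$ from $C$ is a successful destructive action,
and so is a TE partition with $C_1=C'$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $\E$ be hereditary and immune to \textup{CC-PC-TP} or \textup{CC-RPC-TP}.
Then $c$ is the unique winner if and only if it beats every other candidate.
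\end{lemma}
\begin{proof}
Heredity gives one direction. For the other, use induction on $|C|$; the cases
$|C|\le2$ are immediate. Suppose $c$ beats everyone, and take $C_1=\{c,d\}$ for
any rival $d$. In either kind of partition, the final contains $c$ and omits $d$.
By induction $c$ uniquely wins the final. By immunity it was already the unique
winner.
\end{proof}

\begin{lemma}\label{lem:susc}
Every system is susceptible to \textup{CC-DC, DC-$\mathrm{AC_u}$, DC-AC,
CC-PC-TE}, and \textup{CC-RPC-TE}. Every majoritarian system is also susceptible
to \textup{CC-PC-TP, CC-RPC-TP}, both \textup{CC-PV} types, and the four types
that add or delete voters.
\end{lemma}
\begin{proof}
Take three candidates $a,b,c$ and one copy of every possible ballot. By
neutrality, no set of two or three candidates has a unique winner. Deleting $a$
and $b$ elects $c$, and adding them back undoes this. The TE partition
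$(\{a,b\},\{c\})$ also elects $c$.

For a majoritarian system, adding or deleting two voters reverses a suitable
two-candidate election, in either direction. Next take three copies of each of
$abc$, $bca$, and $cab$. There is no unique winner, by neutrality. Here $a$ beats
$b$, and $c$ beats $a$, so the partition $(\{a,b\},\{c\})$ elects $c$. For PV,
let $V_1$ contain the three $cab$ ballots and two $bca$ ballots. Then $c$ wins
$V_1$, $a$ wins $V_2$, and $c$ wins the final.
\end{proof}

\begin{lemma}\label{lem:maj}
A continuous majoritarian system is immune to \textup{DC-PV-TE} if and only if it
is an absolute majority system. In that case it is also immune to
\textup{DC-PV-TP}.
\end{lemma}
\begin{proof}
A candidate with a first-place majority has one in some part of any partition of
the voters. It survives that part and wins the final. This proves both
immunities.

Conversely, assume immunity to DC-PV-TE, and suppose $c$ uniquely wins $(C,V)$
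with $|C|\ge2$ and $f(c)\le n/2$. Apply continuity to $|C|$ ballots that rank a
rival first. This gives an election that $c$ uniquely wins and in which
\[
f(c)\le\sum_{d\ne c,\ f(d)>0}(f(d)-1).
\]
For each $d$ in this sum, form a block from the voters who rank $d$ first and at
most $f(d)-1$ voters who rank $c$ first. We can do so in a way that uses every
voter exactly once. Each block has a unique winner other than $c$.

Suppose $c$ uniquely wins a union $U$ of at least two blocks, and let $B$ be one
of them. By immunity $c$ reaches the final of the partition $(B,U-B)$, so it
uniquely wins $U-B$. Removing blocks one by one, we find that $c$ uniquely wins a
single block, a contradiction.
\end{proof}

\subsection{Proving Vulnerability}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Lemma~\ref{lem:susc} gives susceptibility. For DC-$\mathrm{AC_u}$, add the whole
pool. If $c$ is still the unique winner, heredity shows that no smaller addition
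works.

For the two partition problems, compute the winners of $(C-\{c\},V)$. If there is
no unique winner, or if $c$ beats the unique winner, then the partition
$(C-\{c\},\{c\})$ works. Otherwise there is a unique winner $d$ that $c$ does not
beat. By heredity, $d$ uniquely wins every subelection that contains $d$ but not
$c$. So if $c$ wins overall, it must uniquely win some round containing $d$.
Heredity would then imply that $c$ beats $d$. Thus control is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Theorem~\ref{thm:three} covers the first three problems. Elections with one
candidate are trivial. We use Lemma~\ref{lem:pair} for the rest.

For DC-AC, it suffices to try adding no candidate or one candidate. For CC-DC,
the chair must delete exactly those rivals that $c$ does not beat, and needs to
delete no others. For DC-AV and DC-DV, try each rival $d$. Restricted to
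$\{c,d\}$, ballots are of at most four kinds. We can therefore try all numbers of
added or deleted ballots of each kind and test whether $c$ still beats $d$.

For DC-PV-TE, if $c$ is not the unique winner then $(V,\emptyset)$ succeeds.
Otherwise $c$ wins any final it reaches. Control is then possible exactly when,
for some rivals $a,b$ (possibly equal) and some partition, $c$ fails to beat $a$
in $V_1$ and fails to beat $b$ in $V_2$. Ballots restricted to $\{a,b,c\}$ are of
at most eight kinds, so we can try all ways of dividing their counts.

Now let $\E$ be a WARP system. It is hereditary. If $c$ is not the unique winner,
some $d\ne c$ is a winner. That candidate is a winner of every round of a TP
partition of candidates in which it appears. This gives the two further
immunities.

Also, $c$ is a winner exactly when nobody beats it. Indeed, a winner is a winner
in every pair containing it, while a nonwinner is beaten by any winner. Hence the
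algorithm for DC-PV-TE works for DC-PV-TP, with ``$a$ beats $c$'' and ``$b$ beats
$c$'' as the two tests. The partition $(V,\emptyset)$ still succeeds when $c$ is
not the unique winner, since $\E(C,\emptyset)=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Absolute majority systems are hereditary, so the classes are disjoint and
exhaustive. Lemma~\ref{lem:susc} gives susceptibility to thirteen types.
Lemmas~\ref{lem:her} and~\ref{lem:maj} give all assertions about the remaining
nine. Theorem~\ref{thm:three} gives three vulnerabilities in classes 2 and 3.

In class 3, adding and deleting voters affect the goal only through $f(c)$ and
$n$. Those four problems are therefore in P. For CC-PV-TE, $c$ needs a majority in
one part, say $V_1$, and no rival that it fails to beat may have a majority in
$V_2$. Try every size $s$ for $V_2$ and every number $y\le f(c)$ of ballots in
$V_2$ that rank $c$ first. Put $u_d=f(d)$ if $c$ beats $d$, and
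$u_d=\min(f(d),\lfloor s/2\rfloor)$ otherwise. A suitable partition exists exactly
when, for some $s,y$,
\[
f(c)-y>(n-s)/2\qquad\text{and}\qquad 0\le s-y\le\sum_{d\ne c}u_d .
\]
This is the eighth vulnerability.

Finally, in a hereditary system the unique winner beats every rival. In a
majoritarian system this requires a strict pairwise majority, because neutrality
excludes a unique winner when two candidates split the vote evenly.
\end{proof}

\subsection{Proving Resistance}

We reduce from Clique and Independent Set~\cite{GJ}. An instance is a graph
$(X,F)$ with $N=|X|$ and an integer $k$. We may assume $k\ge3$ and $N\ge2k$, by
padding with isolated vertices for Clique and with universal vertices for
Independent Set. For $T\subseteq X$, let $e(T)$ count the edges inside $T$. Put
\[
h=20N^3 .
\]
All numbers below are polynomial in $N$, so all constructions take polynomial
time. Unspecified parts of a ballot are filled in arbitrarily.

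\subsubsection{Norm Voting: Basic Properties}

Deleting rivals cannot decrease $f(c)$ or increase $Q(c)$, so norm voting is
hereditary. Raising $c$ on a ballot preserves its security and cannot make a
rival secure, so the system is monotone. It is majoritarian by definition. It is
continuous because both conditions for security are strict inequalities that are
invariant under replicating the electorate.

It remains to prove the twelve resistances of Theorem~\ref{thm:norm}.
Lemma~\ref{lem:susc} gives susceptibility for ten of them. For the two DC-PV
types, $c$ is the unique winner in every instance we construct, so the
yes-instances witness susceptibility.

\subsubsection{Norm Voting: Candidate Control}

\begin{construction}\label{con:cand}
Call each edge an \emph{item} of its two endpoints. Give each vertex enough
additional items of its own that it has exactly $N$ items. There are
$I=N^2-|F|$ items in all, and $T\subseteq X$ has
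\[
\hit(T)=N|T|-e(T)
\]
items. The function $\hit$ is increasing under inclusion. Let $K$ be an integer
with $N\le K\le Nk$. The candidates are $X\cup\{c,d\}$, and the voters are:
\begin{enumerate}
\item for each item, one voter: its vertices $>c>$ the other vertices $>d$;
\item for each vertex $x$, one voter: $x>d>$ the other vertices $>c$;
\item $h-I+K$ voters: $c>d>X$;
\item $I-K-k$ voters: $d>X>c$;
\item $b=h-2+k-I-N$ voters: $X>c>d$.
\end{enumerate}
These counts are nonnegative because $(N^2+N)/2\le I\le N^2$, and they sum to
$n=2h-2$. Pair each voter in groups 1 and 2 with a voter in group 5 who orders
$X$ in the reverse way. Pair up all remaining voters with mutually reversed
orders on $X$.
\end{construction}

\begin{claim}\label{cl:cand}
Consider a subelection with all the voters, whose candidates from $X$ form the
set $T$.
\begin{enumerate}
\item If $|T|\ge2$, no vertex is secure.
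\item If $c$ is present, it is secure if and only if $\hit(T)\le K$.
\item If $|T|>N-k$, then $d$ is not secure. If $|T|=N-k$, $d$ is present, and $c$
is absent, then $d$ is secure.
\end{enumerate}
\end{claim}
\begin{proof}
Any two vertices tie in a pairwise vote, which proves part 1. If $|T|\ge2$, group
5 makes $Q(c)$ and $Q(d)$ at least $2b^2>n^2/4$. In that case only a first-place
majority, meaning at least $h$ votes, can make either candidate secure.

For nonempty $T$ we have $f(c)=h+K-\hit(T)$. For empty $T$ we have $f(c)\ge h$.
Since $|T|\le1$ implies $\hit(T)\le K$, part 2 follows. If $c$ is absent and $T$
is nonempty, then $f(d)=h-k+N-|T|$. Adding $c$ cannot increase this number. As
$N-k\ge2$, part 3 follows.
\end{proof}

\paragraph{DC-AC.}
Take $K=Nk-1$. The qualified candidates are $c,d$, the pool is $X$, and the bound
is $k$. The chair succeeds exactly when some $T$ with $|T|\le k$ has
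$\hit(T)\ge Nk$. Such a set is precisely an independent set of size $k$.

\paragraph{CC-DC.}
Take $K=Nk-\binom k2$. A set of $k$ vertices has $\hit(T)\le K$ exactly when it is
a clique. With deletion bound $N-k$, at least $k$ vertices remain. So the chair
succeeds exactly when there is a $k$-clique.

\paragraph{CC-PC-TP and CC-RPC-TP.}
Use the same $K$. If $T$ is a $k$-clique, take $C_1=\{d\}\cup(X-T)$ and
$C_2=\{c\}\cup T$. Only $d$ survives $C_1$, and $c$ is secure in every remaining
round.

Suppose there is no $k$-clique. Then $c$ is secure only in the presence of at
most $k-1$ vertices. For it to win, at least $N-k+1$ vertices must be eliminated
before the final. A subelection eliminates a vertex only if $c$ or $d$ is secure
in it. Such a subelection contains at most $k-1$ or $N-k$ vertices, respectively.
One subelection is therefore not enough. If both subelections of a run-off
partition eliminate vertices, they contain at most $(k-1)+(N-k)<N$ vertices
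between them. This is impossible, since they partition the candidates.

\subsubsection{Norm Voting: Adding and Deleting Voters}

We now describe a voter by the candidates ranked above a \emph{target}, which is
$c$ unless stated otherwise. Their number is the voter's \emph{load}, and is
always positive. The target thus has no first places. It is secure in a
collection $S$ of $s$ voters exactly when $Q(S)<s^2/4$, where $Q(S)$ is its value
of $Q$ in $S$.

A \emph{private} rival is above the target on just one ballot. A \emph{blank}
voter has only private rivals above the target. When we prescribe the total load
of the blank voters, we spread it as evenly as possible.

There is also a \emph{vertex voter} for each $x\in X$. For each edge, $\mu$ new
rivals are above the target on precisely the ballots of its two endpoints. We
take $\mu=1$ unless stated otherwise, and add private rivals to reach any stated
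load. If the vertex voters in $S$ correspond to $T$, then
\begin{equation}\label{eq:Q}
Q(S)=(\text{total load of }S)+2\mu\,e(T).
\end{equation}

\paragraph{Adding voters.}
Register $2h-k$ blank voters of total load $Q_0$. The pool consists of the vertex
voters, each of load $R$, and the bound is $k$. If the chair adds $T$ and
$j=k-|T|$, then
\[
Q(S)-s^2/4=Q_0+Rk-h^2+2e(T)+j(h-R)-j^2/4 .
\]

For DC-AV, take $R=h$ and $Q_0=h^2-hk-k(k-1)$. The expression is
$2e(T)-k(k-1)-j^2/4$. It is nonnegative exactly when $T$ is a $k$-clique.

For CC-AV, take $R=N$ and $Q_0=h^2-Nk-1$. The expression is
$2e(T)-1+j(h-N-j/4)$. It is negative exactly when $T$ is an independent set of
size $k$. In both cases $Q_0\ge2h$, so every blank voter has positive load.

\paragraph{Deleting voters.}
Use the vertex voters and $2h+k-N$ blank voters, with deletion bound $k$. Give
vertex voter $x$ exactly $R-3\deg(x)$ private rivals. If the blank voters have
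total load $Q_0$, then $Q(V)=Q_0+RN-2|F|$.

Suppose the chair deletes $k-j$ voters: the vertex voters of $T$, and $\beta$
blank voters of total load $\Lambda$. An edge's contribution to $Q$ falls by 3
when one endpoint is deleted and by 4 when both are. The remaining collection $S$
therefore satisfies
\[
Q(S)=Q(V)-R|T|+2e(T)-\Lambda,\qquad s^2/4=h^2+hj+j^2/4 .
\]

For DC-DV, take $R=3N$ and choose $Q_0$ so that $Q(V)=h^2+Rk-k(k-1)$. Then
$Q_0\ge h^2-4N^2$, so each blank voter has load at least $h/2-1\ge R+1$. Hence
\[
Q(S)-s^2/4\le\bigl(2e(T)-k(k-1)\bigr)-\beta-j(h-R).
\]
The right side is negative unless $j=\beta=0$ and $T$ is a $k$-clique. In that
case the left side is zero, and control succeeds.

For CC-DV, take $R=2h$ and choose $Q_0$ so that $Q(V)=h^2+Rk-1$. Then
$2h\le Q_0\le h^2$, so each blank voter has load between 1 and $h\le R-1$. Hence
\[
Q(S)-s^2/4\ge-1+2e(T)+\beta+j(h-j/4).
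\]
The right side is nonnegative unless $j=\beta=0$ and $T$ is an independent set of
size $k$. In that case the left side is $-1$, and control succeeds.

\subsubsection{Norm Voting: Partition of Voters}

Partition problems have no budget, so the election itself must control the sizes
of the useful parts.

\begin{construction}\label{con:free}
Let $\mu=N^2$ and $\kappa=\lceil(k-1)^2/4\rceil$. The collection $H$ consists of
the vertex voters, each of load $h$, and $2h$ blank voters of total load
$h^2+\kappa$.
\end{construction}

\begin{claim}\label{cl:free}
The target is secure in some subcollection of $H$ if and only if the graph has an
independent set of size $k$. When it does, the subcollection can be chosen to
contain all blank voters. Moreover, $Q(H)\le2h^2$.
\end{claim}
\begin{proof}
Let $S$ contain $b$ blank voters and the vertex voters of $T$, and put $t=|T|$.
Each blank voter has load at least $h/2$, so
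\[
s^2/4-Q(S)\le(b+t)^2/4-bh/2-ht .
\]
The right side is convex in $b$. It is $t^2/4-ht\le0$ at $b=0$, and
$(t-1)^2/4-h/2<0$ at $b=2h-1$. Security therefore requires $b=2h$. For that value,
(\ref{eq:Q}) gives
\[
s^2/4-Q(S)=t^2/4-\kappa-2N^2e(T).
\]
Since $(k-1)^2/4\le\kappa<k^2/4$, this is positive exactly when $e(T)=0$ and
$t\ge k$. Finally, $Q(H)=h^2+\kappa+hN+2N^2|F|\le2h^2$.
\end{proof}

In the next two reductions we add voters who rank the target last. We also add
$n^2$ filler candidates, where $n$ is the final number of voters. The voters of
$H$ rank the fillers below the target and below $c$. Any collection containing an
added voter then has $Q\ge n^2$ for the target, who still has no first places.
So the target can be secure only in subcollections of $H$.

\paragraph{CC-PV-TE and CC-PV-TP.}
The target is $c$. Add a candidate $d$, ranked last throughout $H$, and $N+1$
voters who rank $d$ first and $c$ last.

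If there is an independent set of size $k$, let $V_1$ be the collection supplied
by Claim~\ref{cl:free}. Then $c$ wins $V_1$. At most $N$ voters of $H$ remain, so
$d$ has a majority in $V_2$. In the final, $c$ beats $d$.

Conversely, suppose $c$ wins. Under TE it was secure in one part. Under TP,
either it was secure in one part, or some part had no secure candidate. In the
latter case everyone reached the final, so $c$ is secure in $V$. In all cases
Claim~\ref{cl:free} gives the independent set.

\paragraph{DC-PV-TP.}
Call the target $p$. The voters of $H$ rank a new candidate $c$ immediately after
$p$, and a new candidate $d$ last. Put $D=11h$. Add $D$ voters who rank $d$ first,
$c$ second, and $p$ last. Add $D-N-1$ voters who rank $c$ first and $p$ last.
Then $n=2h+2D-1$, and
\[
Q(c)=Q(H)+(2h+N)^2+D^2\le11h^2+D^2<n^2/4 .
\]
So $c$ is the unique winner, and by heredity wins any final it reaches. Control
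succeeds exactly when each part has a secure candidate other than $c$.

If there is an independent set of size $k$, choose $V_1$ by Claim~\ref{cl:free}.
Then $p$ is secure in $V_1$. The other part has $D$ voters who rank $d$ first and
at most $D-1$ others, so $d$ is secure there.

If there is no such set, $p$ is never secure. Any other secure candidate must be
preferred to $c$ by a majority of its part. A part won by $d$ thus has fewer than
twice as many voters as it has supporters of $d$. Each remaining rival is above
$c$ on at most two ballots, so a part won by such a rival has at most three
voters. The two parts together have at most $2D+2<n$ voters, a contradiction.

\paragraph{DC-PV-TE.}
We reduce from Clique. Put $\ell=h/4$. Take the vertex voters with $\mu=1$ and
load $\ell$. Add two \emph{rings}, that is, cyclically ordered sets of voters, of
sizes $h-k$ and $h-N+k$. Each consecutive pair in a ring shares $N^2$ new rivals
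above $c$. Use private rivals to give each ring voter load $\ell-2N^2$, except
that one voter $z$ of the first ring has a load smaller by $k(k-1)$. This is
possible because $\ell\ge5N^2$. There are $2h$ voters.

A whole ring contains as many consecutive pairs as voters. A proper nonempty
subset contains fewer pairs than voters. Thus, if $S$ splits $r$ rings and its
vertex voters correspond to $T$,
\begin{equation}\label{eq:ring}
Q(S)-s\ell\le2e(T)-2N^2r-k(k-1)\,[z\in S],
\end{equation}
with equality when $r=0$. Here $[z\in S]$ is 1 if $z\in S$ and 0 otherwise.

The candidate $c$ fails to be secure in $S$ exactly when
$Q(S)-s\ell\ge s(s-h)/4$. Since $2e(T)<N^2<h/4$, it is secure whenever $s>h$. In
particular it is the unique winner in $V$, and control succeeds exactly when it
is secure in neither part.

Both parts must therefore have size $h$, and both must have $Q(S)-s\ell\ge0$.
By~(\ref{eq:ring}), neither ring is split. The rings are in different parts,
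since together they have more than $h$ voters. The part containing $z$ then has
exactly $k$ vertex voters, and these satisfy $2e(T)\ge k(k-1)$. So $T$ is a
$k$-clique. Conversely, put a $k$-clique with the first ring and the other vertex
voters with the second. Equality in~(\ref{eq:ring}) shows that $c$ is secure in
neither part.

This completes the proof of Theorem~\ref{thm:norm}.\qed

\subsubsection{Lenient Approval Voting}

\begin{proof}[Proof of Theorem~\ref{thm:lenient}]
Lenient approval and approval voting have the same unique winners. So lenient
approval is hereditary, and all its control problems other than the TP partitions
coincide with those of approval voting. In particular, it resists CC-AV, CC-DV,
and CC-PV-TE, by~\cite{HHR}.

An extra approval for a winner cannot put another candidate ahead of it or make
another candidate the sole leader. This gives monotonicity. If $c$ is not the sole
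leader, some other candidate has the top score. That candidate survives every TP
subelection with voter set $V$ in which it appears, and stops $c$ from uniquely
winning the final. This gives the two remaining immunities.

\emph{CC-PV-TP.} The NP-hardness reduction for approval voting in~\cite{HHR}, from
Exact Cover by Three-Sets on $3q$ elements, has three properties that we use. It
has $3q+3$ candidates. All but one of the distinguished candidate's rivals have
as many approvals as it has. Every yes-instance has a successful partition in
which each part has a sole leader.

Such a partition also succeeds under lenient approval, and witnesses
susceptibility. Conversely, assume as we may that $q\ge2$. A part with a shared
top score sends at least three candidates to the final under lenient approval.
The distinguished candidate then cannot win it uniquely. So any partition that
succeeds under lenient approval has a sole leader in each part, and succeeds
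under approval voting. The same reduction therefore works.

\emph{DC-PV-TP.} We reduce from Clique. The voters are
$g_1,g_1',g_2,g_2',y_1,y_2$ and one voter $v_x$ for each vertex. Candidate $c$ is
approved by $g_1,g_1',g_2,g_2'$. Put $\theta=4N^2$, and create these rivals:
\begin{itemize}
\item a class $A_1$ of $\theta-k(k-1)$ rivals approved by $y_1,g_1,g_1'$;
\item a class $A_2$ of $\theta-2(N-k)$ rivals approved by $y_2,g_2,g_2'$;
\item for each edge $\{x,x'\}$, two rivals approved by $v_x,v_{x'},g_1$;
\item for each vertex $x$, two rivals approved by $v_x,g_2,g_2'$;
\item enough rivals approved by nobody to make $3\theta$ candidates in all.
\end{itemize}
There are at least two rivals in the last group. Candidate $c$ has four approvals
and every rival has at most three. So $c$ is the unique winner and wins any final
it reaches. Every rival has a twin with the same approvers, so no rival is ever a
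sole leader. Control therefore succeeds exactly when at least $\theta$ rivals are
strictly ahead of $c$ in each part.

No rival is ahead in both parts, and there are fewer than $\theta$ edge and vertex
rivals. After naming the parts suitably, $A_1$ must be ahead in $V_1$ and $A_2$ in
$V_2$. This happens exactly when $y_i,g_i,g_i'\in V_i$ for $i=1,2$. Let
$T=\{x:v_x\in V_1\}$. The numbers of rivals ahead of $c$ in the two parts are then
\[
\theta-k(k-1)+2e(T)\qquad\text{and}\qquad\theta+2k-2|T| .
\]
Both are at least $\theta$ exactly when $T$ is a $k$-clique. This proves
NP-hardness, and the yes-instances witness susceptibility.
\end{proof}

\section{Conclusions}

Part of the trade-off found in~\cite{HHR} is a law, and part belongs to the
systems studied there. Condorcet's immunities force exactly three easy control
problems. Approval's force exactly eight, and WARP forces nine. Tie handling
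matters in both cases: Condorcet's immunities force the constructive partitions
of candidates to be easy under TE but not under TP, and approval's do the same
for destructive partition of voters.

Two questions remain. We have not determined the price of immunity to the three
destructive TP partition types alone, which Theorem~\ref{thm:tri} leaves
undecided. Nor have we shown that eight is the exact number of vulnerabilities
forced on absolute majority systems.

\end{document}
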